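# Sinks and strange attractors in a shaken box for every coefficient of restitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle that moves freely in a sinusoidally shaken box and is reflected with coefficient of restitution $\eta$. Simulations have shown periodic and chaotic attractors for particular parameter values, besides chattering, in which the particle comes to rest on a wall. We prove that for every $0<\eta<1$, attractors without chatter occur throughout the parameter range once the box is long enough. Stable periodic orbits exist for an open and dense set of lengths, and infinitely many coexist for a residual set. Every interval of lengths contains a set of positive measure for which there is a strange attractor with an SRB measure. The same holds when $\eta$ is varied at fixed length. The method also gives strange attractors for a ball on a vertically vibrating table, for every $0<\eta<1$.

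## I. Introduction and summary

A particle bouncing off a vibrating wall is the simplest component of a shaken granular medium. If the collisions are inelastic, it can *chatter*: it hits the wall infinitely often in a finite time and forgets its past. Luck and Mehta [2] argued that this is the generic fate of a ball on a vibrating table, so that true chaos is absent. For a horizontally shaken box, Drossel and Prellberg [1] found stable periodic orbits and, numerically, period doubling and strange attractors. These depend on $\eta$ and on the ratio $\alpha$ of box length to amplitude. They reported that strange attractors become rare at larger $\eta$, and that there can be intervals of $\eta$ in which every trajectory chatters. The occurrence of chaos on the table has also been studied numerically [3,4].

Rigorous work on such models has produced horseshoes in the high-bounce approximation [5], and symbolic dynamics or positive topological entropy for elastic collisions [6,7]. These results do not give chaos on a set of initial states of positive area. Strange attractors have been proved for kicked oscillators with strong contraction [8]. Near a homoclinic tangency, once one has been found, general theory gives parameter intervals with infinitely many sinks and with strange attractors [9–11]; see [12,13] for the Hénon family. The closest global result known to us is Duarte's theorem [14] that the area-preserving standard map has infinitely many elliptic islands for a residual set of all large parameters.

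In this paper we prove a dissipative counterpart of that theorem for the exact equations of the box, with no restriction on the strength of the dissipation. All attractors below are compact sets of transversal impacts, so none of them involves chatter. A *sink* is a periodic orbit whose multipliers lie inside the unit circle. A *strange attractor* is a compact invariant set with the following properties: it has a dense orbit, it attracts an open set, and it carries an ergodic SRB measure with a positive Lyapunov exponent. This measure gives the time averages for a set of initial states of positive area.

We call an interval of one parameter *wild* if:

* (a) for every $n$, the parameters with a sink of period at least $n$ form an open and dense subset;
* (b) the parameters with infinitely many sinks form a residual subset;
* (c) for every $n$, each subinterval contains a set of positive Lebesgue measure on which a strange attractor coexists with at least $n$ sinks.

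**Theorem 1 (box).** *For every compact interval $K\subset(0,1)$ there is $\bar\alpha$ such that:*

1. *for each $\eta\in K$, the half-line $\alpha\ge\bar\alpha$ is wild;*
2. *for each $\alpha\ge\bar\alpha$, the interval $K$ of values of $\eta$ is wild.*

In this range there is therefore no interval of either parameter on which all trajectories chatter. For the table, let $\alpha$ denote twice the ratio of its peak acceleration to gravity.

**Theorem 2 (table).** *Let $K\subset(0,1)$ be a compact interval. For all $\eta\in K$, with at most finitely many rational exceptions, some half-line $\alpha\ge\bar\alpha(\eta)$ is wild. There are also constants $c,C>0$ such that, for every $\eta\in K$, each interval of length $C$ at sufficiently large $\alpha$ contains a wild interval of length $c$.*

The paper is organized as follows. Section II writes the motion as a recurrence for the impact phases. Section III solves it along prescribed sequences of flights, in the manner of the anti-integrable limit [15]. Section IV contains the main new step. For any given large $\alpha$, we choose flights alternately after and before one special impact, so that this impact lies on a fold of the dynamics. The idea of keeping the relative scale of two such constructions in a bounded range comes from work on intersections of Cantor sets [9,16]. Section V closes the trajectory and rescales its return map to Hénon form, as is done near tangencies [11,17]. Section VI treats the table, and Section VII concludes.

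## II. The model

We use the units of [1] and neglect friction. The walls are at $\sin t$ and $\alpha+\sin t$. An impact reverses the relative velocity and multiplies it by $\eta$. Impacts on the right wall are identified with impacts on the left wall by reflection and the shift $t\to t-\pi$.

The state after an impact is $(\phi,u)$, where $\phi=t \bmod 2\pi$ and $u$ is the relative speed. The impact map $F$ is analytic, also in the parameters, on the open set of states with $u>0$ whose next impact is transversal. All our attractors lie in this set, and periods are counted in impacts.

A particle with absolute speed greater than $1$ outruns both walls, so its next impact is transversal and on the opposite wall. Suppose it leaves at phase $x$ and arrives at phase $y$. For some integer $m$, its flight time is $\tau=(2m+1)\pi+y-x$. Its departure speed $P_m$ and arrival speed $Q_m$ are

$$P_m(x,y)=Q_m(x,y)=\frac{\alpha-\sin x-\sin y}{\tau}.\tag{1}$$

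We keep two symbols because the two speeds differ for the table. Differentiation gives

$$\partial_yP_m=-\frac{Q_m+\cos y}{\tau},\qquad \partial_xQ_m=\frac{P_m-\cos x}{\tau}.\tag{2}$$

Let flight $m_j$ lead from phase $\phi_j$ to phase $\phi_{j+1}$. The collision rule reads $u_j=P_{m_j}-\cos\phi_j=\eta(Q_{m_{j-1}}+\cos\phi_j)$, that is,

$$P_{m_j}(\phi_j,\phi_{j+1})-\eta\,Q_{m_{j-1}}(\phi_{j-1},\phi_j)=(1+\eta)\cos\phi_j.\tag{3}$$

Conversely, every real solution of (3) with all speeds greater than $1$ is a trajectory.

The map $(\phi_{j-1},\phi_j)\mapsto(\phi_j,\phi_{j+1})$ defined by (3) has Jacobian $-\eta\,\partial_xQ_{m_{j-1}}/\partial_yP_{m_j}$. Along an orbit of period $N$, Eq. (2) therefore gives

$$\det DF^N=\prod_j\eta\,\frac{P_{m_j}-\cos\phi_j}{Q_{m_j}+\cos\phi_{j+1}}=\prod_j\eta^2\frac{u_j}{u_{j+1}}=\eta^{2N}.\tag{4}$$

## III. The long box

### A. Flights at large $\alpha$

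Fix a base point $(\alpha_0,\eta_0)$ with $\eta_0\in K$, and put $\varepsilon=1/\alpha_0$. We vary the parameters along either of the lines

$$(\alpha,\eta)=(\alpha_0+\lambda,\ \eta_0)\qquad\text{or}\qquad(\alpha,\eta)=(\alpha_0,\ \eta_0+\varepsilon\lambda),\tag{5}$$

with $\lambda$ complex and $|\lambda|<1$.

Put $v=(1+\eta_0)/(1-\eta_0)$. Choose $r\in(0,\tfrac12)$ so that $v\cos r>\cosh r$ for all $\eta_0\in K$. Let $D=\{z\in\mathbb C:|z|<r\}$ and $I=[-r/2,r/2]$. The *nominal speed* of flight $m$ is $w_m=\alpha_0/((2m+1)\pi)$. We call $m$ *allowed* if $w_m\in W=[v\cos r,\ v+1]$.

Small constants $\sigma$ and $\kappa$ will be chosen in Section IV. The constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $K$. In particular they are independent of $\sigma$, $\kappa$ and the number of flights. Constants written $M$ may also depend on $\kappa$. Finally, $\varepsilon$ is taken small in terms of all these constants, so that for example $C\varepsilon/\kappa\le\varepsilon^{1/2}$.

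Allowed flights have the following properties, which are immediate from (1) and (2).

* **(F1)** For $|x|,|y|<2r$, the speeds $P_m,Q_m$ are fixed analytic functions of $(w_m,\varepsilon,x,y,\lambda)$ that reduce to $w_m$ at $\varepsilon=0$. Hence $P_m-w_m$, $Q_m-w_m$ and their derivatives are $O(\varepsilon)$ on $D^2$.
* **(F2)** Equation (2) holds, with $|\tau|\asymp1/\varepsilon$.
* **(F3)** $\partial_\alpha P_m$ and $\partial_\alpha Q_m$ both equal $\varepsilon w_m+O(\varepsilon^2)$.
* **(F4)** $w_{m+1}-w_m=\varepsilon\beta(w_m)+O(\varepsilon^2)$, where $\beta(w)=-2\pi w^2$.

For real data the speeds exceed $1$. Since $|\cos z|\le\cosh r$ on $D$, (F1) and (F2) give

$$|\partial_yP_m|\asymp|\partial_xQ_m|\asymp\varepsilon\quad\text{on }D^2.\tag{6}$$

A pair $(m,m')$ of allowed flights is *regular* if

$$w_{m'}-\eta_0w_m=(1+\eta_0)\cos\theta\quad\text{for some }\theta\in[\kappa,r/4].$$

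We call $\theta$ its *nominal phase*.

Regular pairs are plentiful. Given an allowed $m$ and $y\in[2\kappa,r/5]$, the number $\eta_0w_m+(1+\eta_0)\cos y$ lies in $W$, at distance at least $c$ from its ends. Let $w_{m'}$ be the nominal speed nearest to it. By (F4), the pair $(m,m')$ is regular and

$$|\theta-y|\le C\varepsilon/y.\tag{7}$$

### B. Chains of flights

A *chain* is a sequence $m_0,\dots,m_{k-1}$ of allowed flights in which each pair $(m_{j-1},m_j)$ is regular, with nominal phase $\theta_j$. We prescribe the end phases $\phi_0=x$ and $\phi_k=y$ and solve for the others.

**Lemma 1.** *For $x,y\in D$ and $|\lambda|<1$, the equations (3) with $0<j<k$ have a unique solution with $|\phi_j-\theta_j|\le\theta_j/2$. It is holomorphic in $(x,y,\lambda)$, real for real data, and satisfies*

$$|\phi_j-\theta_j|\le C\varepsilon/\theta_j.\tag{8}$$

*Let $\mathcal P(x,y)=P_{m_0}(x,\phi_1)$ and $\mathcal Q(x,y)=Q_{m_{k-1}}(\phi_{k-1},y)$ be the first and last speeds. Let $A=|\partial_y\mathcal P|$ and $B=|\partial_x\mathcal Q|$, evaluated at $x=y=\lambda=0$. Then:*

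1. *$\mathcal P=w_{m_0}+O(\varepsilon)$ and $\mathcal Q=w_{m_{k-1}}+O(\varepsilon)$. The derivatives $\partial_y\mathcal P$ and $\partial_x\mathcal Q$ are nonzero and at most $\varepsilon^{k/2}$ in modulus.*
2. *For $\lambda=0$ and $x,y\in I$, we have $|\partial_y\mathcal P|\asymp A$ and $|\partial_x\mathcal Q|\asymp B$.*
3. *Adding a flight at the end, with new nominal phase $\theta$, multiplies $A$ by a factor between $\varepsilon/(C_1\theta)$ and $C_1\varepsilon/\theta$. Adding one at the beginning does the same to $B$. Here $C_1\ge1$ depends only on $K$.*

*Proof.* By (F1), Eq. (3) has the form $\cos\phi_j=\cos\theta_j+e_j(\phi_{j-1},\phi_j,\phi_{j+1})$, where $e_j$ and its first derivatives are $O(\varepsilon)$. On the disc $|\phi-\theta_j|\le\theta_j/2$ the cosine is injective, with $|\sin\phi|\asymp\theta_j$ and $|\cos\phi-\cos\theta_j|\ge c\theta_j|\phi-\theta_j|$. It therefore has an inverse $g_j$ on the disc of radius $c\theta_j^2$ about $\cos\theta_j$, with $|g_j'|\le C/\theta_j$.

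The map $(\phi_j)\mapsto(g_j(\cos\theta_j+e_j))$ sends the product of the phase discs into itself. It contracts the maximum norm by a factor $C\varepsilon/\kappa$. This gives existence, uniqueness, holomorphy, reality and (8). The estimates for $\mathcal P$ and $\mathcal Q$ themselves follow from (F1).

Let $h_j(x,y)$ be the phase $\phi_j$ for the subchain $m_0,\dots,m_j$ with end phases $x,y$, and let $h_0=x$. By uniqueness, $\phi_j=h_j(x,\phi_{j+1})$ in every longer chain. Substituting $\phi_{j-1}=h_{j-1}(x,h_j)$ in (3) and differentiating gives

$$\partial_yh_j=-\frac{\partial_yP_{m_j}}{S_j},\qquad \partial_xh_j=\frac{\eta\,\partial_xQ_{m_{j-1}}\,\partial_xh_{j-1}}{S_j},$$

where

$$S_j=(1+\eta)\sin h_j+\partial_xP_{m_j}-\eta\,\partial_yQ_{m_{j-1}}-\eta\,\partial_xQ_{m_{j-1}}\,\partial_yh_{j-1}.$$

Induction and (6) give, on $D^2$,

$$|S_j|\asymp\theta_j,\qquad|\partial_yh_j|\asymp\varepsilon/\theta_j,\qquad|\partial_xh_j|\le\varepsilon^{j/2}.$$

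Thus $|\partial_y\phi_j|\le\varepsilon^{(k-j)/2}$ in the whole chain. The same argument from the other end gives $|\partial_x\phi_j|\le\varepsilon^{j/2}$.

Put $\rho_0=\partial_yP_{m_0}$, and $\rho_j=\partial_yh_j$ for $j\ge1$. The chain rule gives

$$\partial_y\mathcal P=\prod_{j=0}^{k-1}\rho_j(x,\phi_{j+1}).\tag{9}$$

This proves the claim on $\partial_y\mathcal P$ in part 1.

Each $|\rho_j|$ varies by at most a factor $C$ on $D^2$. Cauchy's estimate therefore gives $|\nabla\rho_j/\rho_j|\le C$ on $I^2$. Applied to $\partial_xh_j$, it also gives $|\partial_x\rho_j/\rho_j|\le C\varepsilon^{j/2-1}$ for $j\ge1$. The gradient of $\log|\partial_y\mathcal P|$ on $I^2$ is thus at most

$$\sum_{j=0}^{k-1}\Big(C\min(1,\varepsilon^{j/2-1})+C\varepsilon^{(j+1)/2}+C\varepsilon^{(k-j-1)/2}\Big)\le C.$$

This proves part 2 for $\mathcal P$. Adding a flight replaces $\mathcal P(x,y)$ by $\mathcal P(x,h_k(x,y))$, so part 3 follows from part 2 and $|\partial_yh_k|\asymp\varepsilon/\theta_k$. The claims on $\mathcal Q$ follow by reversing the order of the chain. ∎

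## IV. Trajectories through the fold

In this section $\lambda=0$, so the parameters stay fixed.

### A. Joining two chains

Take a past chain ending with $m_{-1}$ and a future chain starting with $m_0$. Let $x$ and $y$ be their outer end phases and $z$ their common phase. They join to form a trajectory when

$$G(x,z,y):=\mathcal P(z,y)-\eta\,\mathcal Q(x,z)-(1+\eta)\cos z=0.\tag{10}$$

Here $\mathcal P$ and $A$ refer to the future chain, and $\mathcal Q$ and $B$ to the past chain. Lemma 1 and Cauchy's estimate give, on $I^3$,

$$G_z=(1+\eta)\sin z+O(\varepsilon),\qquad G_{zz}=(1+\eta)\cos z+O(\varepsilon).$$

So $G$ is strictly convex in $z$, with its minimum at $z=O(\varepsilon)$. Define

$$\mu(x,y)=\min_{z\in I}G(x,z,y).$$

A zero of $\mu$ is a double root of (10), which is what we mean by a fold.

By Lemma 1, $\mu$ is monotone in $y$ with difference quotients of size $\asymp A$. It is monotone in $x$ with difference quotients of size $\asymp B$. We will use this repeatedly in the following form:

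> (∗) A value $\mu$ can be brought to zero by moving $y$ by at most $C|\mu|/A$, or by moving $x$ by at most $C|\mu|/B$, provided that this range lies in $I$.

We now fix the constants. Put $R=4C_1^2$ and $\sigma_1=r/(10R)$. Let $\kappa$ be a sufficiently small multiple of $\sigma_1^2/R^3$; the multiple is determined in Step 4 below and depends only on $K$. For $\sigma\in[\sigma_1/2,\sigma_1]$ put

$$w^-=v\cos\sigma,\qquad w^+=\eta_0w^-+1+\eta_0.$$

Both lie well inside $W$, and $w^--\eta_0w^-=(1+\eta_0)\cos\sigma$.

### B. The first two flights

**Lemma 2.** *Let $\delta>0$ be a constant depending only on $K$ and $\kappa$. For small $\varepsilon$ there are $\sigma\in[\sigma_1/2,\sigma_1]$ and flights $m_{-1},m_0$ with $|w_{m_{-1}}-w^-|\le M\varepsilon$ and $|w_{m_0}-w^+|\le M\varepsilon$, such that*

$$g:=P_{m_0}(0,4\kappa)-\eta_0Q_{m_{-1}}(\sigma,0)-(1+\eta_0)\quad\text{satisfies}\quad|g|\le\delta\varepsilon.$$

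*Proof.* Start from the flights whose nominal speeds are nearest to $w^+$ and $w^-$. For these, $g=g_0=O(\varepsilon)$. Shift their indices by integers $i$ and $j$ of size at most $M$. By (F1) and (F4),

$$g=g_0+\varepsilon\beta(w^+)(i-\varrho j)+O(M\varepsilon^2),\qquad \varrho=\eta_0\frac{\beta(w^-)}{\beta(w^+)}.\tag{11}$$

Here $\varrho=\eta_0(w^-/w^+)^2$ lies in $(0,1)$ and is strictly monotone in $\sigma$. As $\sigma$ runs over $[\sigma_1/2,\sigma_1]$, it covers an interval of length at least $\ell>0$, uniformly for $\eta_0\in K$.

Take a prime $q>\max(1/\ell,\,C/\delta)$, and choose $\sigma$ so that $\varrho=p/q$ with $0<p<q$. The numbers $i-\varrho j$ with $i\in\mathbb Z$ and $0\le j<q$ are then all the multiples of $1/q$. One of them, with $|i|\le q+C$, makes the first two terms of (11) sum to at most $\delta\varepsilon/2$ in modulus. ∎

### C. Lengthening the chains

Each further flight changes $\mu$ in discrete steps. The next lemma corrects the rounding error on one side by a small change on the other. This requires the two sensitivities to stay interlaced, $\varepsilon A\ll B\ll A$, which we enforce by choosing the future phases.

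**Lemma 3.** *For every $k\ge1$ there are a past chain $m_{-k},\dots,m_{-1}$ and a future chain $m_0,\dots,m_{k-1}$, containing the flights of Lemma 2, whose function $\mu_k$ has a zero in $I^2$. Moreover $|w_{m_{-k}}-w^-|\le M\varepsilon$, with $M$ independent of $k$.*

*Proof.* Write $A_k$ and $B_k$ for the sensitivities of the two chains of length $k$. Define $x_k=\sigma+O(M\varepsilon)$ by

$$w_{m_{-k}}-\eta_0w^-=(1+\eta_0)\cos x_k.$$

We show by induction that $\mu_k(x_k,y_k)=0$ for some $y_k$ with $|y_k-y_k^*|\le y_k^*/4$. The targets are $y_1^*=4\kappa$ and $y_k^*\in\{\sigma/R,\ R\sigma\}$ for $k\ge2$.

For $k=1$ we have $A_1\asymp B_1\asymp\varepsilon$. The minimum of $G$ differs from its value at $z=0$ by $O(\varepsilon^2)$, so $\mu_1(x_1,4\kappa)=g+O(M\varepsilon^2)$. Take $\delta$ in Lemma 2 to be a small multiple of $\kappa$. Then (∗) gives $y_1$ with $|y_1-4\kappa|\le\kappa$.

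The passage from $k$ to $k+1$ has four steps.

*Step 1: add a future flight.* By (7), choose $m_k$ so that $|\theta_k-y_k|\le C\varepsilon/y_k$. By (8), the actual phase $\phi_k$ is within $C\varepsilon/y_k$ of $y_k$, whatever the end phases are. The function $\tilde\mu$ of the lengthened pair of chains therefore satisfies

$$|\tilde\mu(x_k,y)|\le CA_k\varepsilon/y_k\le CA_{k+1}\qquad\text{for all }y\in I.\tag{12}$$

Put $T_k=A_{k+1}/(\varepsilon B_k)$, and choose the next target by the rule

$$y^*_{k+1}=\sigma/R\ \text{ if }T_k\le T_1,\qquad y^*_{k+1}=R\sigma\ \text{ if }T_k>T_1.$$

Lemma 1 gives $T_1\asymp1/\kappa$. For $k\ge2$, the phase $\theta_k$ is within a factor $2$ of $y_k^*$. The nominal phase of $(m_{-k},m_{-k+1})$ is within a factor $2$ of $\sigma$, by Step 3 of the previous stage. Part 3 of Lemma 1 thus gives

$$\frac1R\,\frac{\sigma}{y_k^*}\le\frac{T_k}{T_{k-1}}\le R\,\frac{\sigma}{y_k^*}.$$

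This ratio lies in $[1,R^2]$ if $T_{k-1}\le T_1$, and in $[R^{-2},1]$ otherwise. By induction $R^{-2}T_1\le T_k\le R^2T_1$, so

$$\frac{c}{R^2\kappa}\le T_k\le\frac{CR^2}{\kappa}.\tag{13}$$

*Step 2: move the past end.* By (12) and (∗), there is $\tilde x$ with $\tilde\mu(\tilde x,y^*_{k+1})=0$ and

$$|\tilde x-x_k|\le CA_{k+1}/B_k=C\varepsilon T_k\le CR^2\varepsilon/\kappa.$$

*Step 3: add a past flight.* Let $w_{m_{-k-1}}$ be the nominal speed nearest to

$$\frac{w_{m_{-k}}-(1+\eta_0)\cos\tilde x}{\eta_0}=w^-+\frac{1+\eta_0}{\eta_0}(\cos x_k-\cos\tilde x).$$

Then $|w_{m_{-k-1}}-w^-|\le CR^2\varepsilon/\kappa$. This bound does not involve the previous one, so $M$ does not grow with $k$.

The new pair is regular, with nominal phase within $C\varepsilon/\sigma$ of $\tilde x$. By (8), the actual phase $\phi_{-k}$ is also within $C\varepsilon/\sigma$ of $\tilde x$. Hence

$$|\mu_{k+1}(x,y^*_{k+1})|\le CB_k\varepsilon/\sigma\qquad\text{for all }x\in I.$$

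*Step 4: move the future end.* By (∗) and (13), there is $y_{k+1}$ with $\mu_{k+1}(x_{k+1},y_{k+1})=0$ and

$$|y_{k+1}-y^*_{k+1}|\le\frac{CB_k\varepsilon}{\sigma A_{k+1}}=\frac{C}{\sigma T_k}\le\frac{CR^2\kappa}{\sigma}.$$

The constant $C$ here is independent of $\kappa$, and $\sigma\ge\sigma_1/2$. So if $\kappa$ is a small enough multiple of $\sigma_1^2/R^3$, the right side is at most $\sigma/(4R)\le y^*_{k+1}/4$. This completes the induction. ∎

## V. Sinks and strange attractors

From now on $\varepsilon$ is fixed and $k$ tends to infinity. The parameters vary along either line in (5).

### A. Periodic trajectories

Extend the future chain of Lemma 3 by applying (7) repeatedly with $y=\sigma$. Each step replaces $w-w^-$ by $\eta_0(w-w^-)+O(\varepsilon)$. After finitely many steps the last nominal speed is $w^-+O(\varepsilon)$. That flight forms a regular pair with $m_{-k}$, with nominal phase $\sigma+O(M\varepsilon)$, so we can append the past chain. The result is a single chain of length $N\ge2k$, which starts with $m_0$ and ends with $m_{-1}$.

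Using this chain for both $\mathcal P$ and $\mathcal Q$, put

$$H(x,z,y;\lambda)=\mathcal P(z,y)-\eta\,\mathcal Q(x,z)-(1+\eta)\cos z.$$

Since $\partial_x\mathcal Q\ne0$, the map $(x,z)\mapsto\big(z,\ \eta(\mathcal Q(x,z)+\cos z)\big)$ is a chart on phase space. In this chart, $F^N(x,z)=(z,y)$ whenever $H(x,z,y;\lambda)=0$ with $x,z,y\in I$.

We need four estimates, valid for $x,z,y\in I$ and real $|\lambda|\le\frac12$.

* **(H1)** $H_x$ and $H_y$ are nonzero. They and their first derivatives are $O(\varepsilon^{N/2})$.
* **(H2)** $H_z=(1+\eta)\sin z+O(\varepsilon)$ and $H_{zz}\asymp1$. The other second derivatives are $O(\varepsilon)$.
* **(H3)** $|H_\lambda|\asymp\varepsilon$.
* **(H4)** $\min_{z\in I}H(x,z,y;0)=O(\varepsilon^{k/2})$.

Estimates (H1) and (H2) follow from Lemma 1 and Cauchy's estimate.

For (H3), Cauchy's estimate and (8) give $\partial_\lambda\phi_j=O(\varepsilon/\kappa)$. The interior phases thus contribute $O(\varepsilon^2/\kappa)$ to $H_\lambda$. On the first line in (5), (F3) gives the main term $\varepsilon(w_{m_0}-\eta_0w_{m_{-1}})=\varepsilon(1+\eta_0)+O(M\varepsilon^2)$. On the second line the main term is $-\varepsilon(\mathcal Q+\cos z)$.

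For (H4), let $G_k$ be the function (10) for the chains of Lemma 3. Then $H(x,z,y;0)=G_k(x',z,y')$, where $x',y'\in I$ are the phases at the outer ends of those chains. By Lemma 1 this differs from $G_k(x_k,z,y_k)$ by $O(\varepsilon^{k/2})$, and the latter has minimum zero.

By (H2), the equation $H_z(z,z,z;\lambda)=0$ has a unique solution $z(\lambda)=O(\varepsilon)$ in $I$, and $z'(\lambda)=O(\varepsilon)$. Put $h(\lambda)=H(z(\lambda),z(\lambda),z(\lambda);\lambda)$. Convexity and (H4) give $h(0)=O(\varepsilon^{k/2})$. By (H1) and (H3),

$$|h'|=|H_\lambda+(H_x+H_y)z'|\ge c\varepsilon.$$

For large $k$ there is therefore a real $\lambda_*=O(\varepsilon^{k/2-1})$ such that, with $z_*=z(\lambda_*)$,

$$H=H_z=0\quad\text{at }(z_*,z_*,z_*;\lambda_*).\tag{14}$$

This is a periodic orbit. Its least period is $N$, because one of its phases is $O(\varepsilon)$ and the others are at least $\kappa/2$. In our chart its monodromy matrix is

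$$\begin{pmatrix}0&1\\-H_x/H_y&-H_z/H_y\end{pmatrix}.$$

The trace vanishes by (14). By (4), the determinant is

$$b:=H_x/H_y=\eta_*^{2N},\tag{15}$$

where $\eta_*$ is the value of $\eta$ at $\lambda_*$. The multipliers are $\pm i\sqrt b$, so the orbit is a sink. As $k\to\infty$, we have $\lambda_*\to0$, $N\to\infty$ and $b\to0$.

### B. The return map

We use one result from the literature. It is a special case of the theory of Hénon-like families. The attractor is due to Benedicks and Carleson [18] and, for such families, to Mora and Viana [11]. The SRB measure and its basin are treated in [19,20].

**Theorem H.** *There is $b_0>0$ with the following property. Let $0<b<b_0$ and*

$$f_a(X,Y)=\big(1-aX^2-\sqrt b\,Y+E(a,X,Y),\ \sqrt b\,X\big).\tag{16}$$

*Suppose that $E$ is holomorphic for $|a-\frac32|<1$ and $|X|,|Y|<3$, is real on real points, and satisfies $|E|\le b^2$. Then for a set of $a\in(1,2)$ of positive Lebesgue measure, $f_a$ has a strange attractor in the real square $|X|,|Y|<2$.*

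Indeed, the derivatives of $E$ up to any fixed order are $O(b^2)$ on this square, for $1\le a\le2$. So $f_a$ is within $O(\sqrt b)$ of $(1-aX^2,0)$ in $C^3$, and its Jacobian is $b+O(b^{5/2})$ in $C^2$, as those papers require.

We now bring $F^N$ to the form (16). With all derivatives taken at the point (14), put

$$s=2H_y/H_{zz},\qquad t=-sH_y/H_\lambda.$$

Then $0<|s|\asymp|H_y|\le\varepsilon^{N/2}$ and $0<|t|\asymp s^2/\varepsilon\le|s|$. Substitute

$$x=z_*+s\xi_-,\qquad z=z_*+s\xi,\qquad y=z_*+s\xi_+,\qquad\lambda=\lambda_*+ta,$$

with complex $|\xi_\pm|,|\xi|\le100/\sqrt b$ and $|a|\le3$.

We require $\varepsilon^{1/2}\le\frac14(\min K)^7$. Then $\varepsilon^{N/2}b^{-7/2}\to0$, and in particular these points tend to the point (14). Taylor's formula, (14) and (15) give

$$\frac{H}{sH_y}=\xi_++b\,\xi_-+\xi^2-a+E_0.\tag{17}$$

The error $E_0$ has three parts, each divided by $|sH_y|\asymp s^2$:

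* The quadratic terms involving $x$ or $y$ contribute $O(\varepsilon^{N/2}/b)$, by (H1).
* The terms with $H_{z\lambda}$ and $H_{\lambda\lambda}$ contribute $O(|s|/\sqrt b)$, by (H2).
* The cubic remainder contributes $O(|s|\,b^{-3/2})$.

Thus $E_0=O(\varepsilon^{N/2}b^{-3/2})=o(b^2)$.

Now set $\xi=aX$ and $\xi_-=aY/\sqrt b$, with $(a,X,Y)$ in the domain of Theorem H. By Rouché's theorem, (17) has a unique zero $\xi_+$ in its disc. This zero is holomorphic, real for real data, and equal to $a-\xi^2-b\xi_-+o(b^2)$. The image point has coordinates $X'=\xi_+/a$ and $Y'=\sqrt b\,\xi/a$. So $F^N$ has exactly the form (16), with $|E|\le b^2$ for large $k$.

Theorem H now gives a strange attractor of $F^N$ for a set of $\lambda=\lambda_*+ta$ of positive measure. The union of its $N$ images, with the averaged measure, is a strange attractor of $F$. All its speeds exceed $1$. These values of $\lambda$ tend to $0$ as $k\to\infty$.

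### C. Proof of Theorem 1

Every smallness condition on $\varepsilon$ depended only on $K$, and this defines $\bar\alpha$. Let $J$ be one of the intervals in the theorem. Any interior point of $J$ can serve as the base point. We have shown that each of its neighbourhoods in $J$ contains parameters with sinks of arbitrarily large period, and a set of positive measure with strange attractors.

A sink with transversal impacts persists under small changes of the parameters. This gives (a). By Baire's theorem, as in [9], the intersection over $n$ of the sets in (a) is residual, which gives (b).

The set of parameters with at least $n$ sinks is open, and by (b) it is dense. Any subinterval of $J$ therefore contains a smaller one on which there are at least $n$ sinks. The smaller interval contains a set of positive measure with strange attractors, which gives (c). ∎

## VI. Comparison with the vertically shaken particle

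Let the table be at height $\sin t$, and let gravity be $2/\alpha$. A flight from phase $x$ to phase $y$ lasts $\tau=2\pi m+y-x$. Its launch and landing speeds are

$$P_m=\frac\tau\alpha+\frac{\sin y-\sin x}{\tau},\qquad Q_m=\frac\tau\alpha-\frac{\sin y-\sin x}{\tau}.$$

The collision rule is again (3). We take $w_m=2\pi m/\alpha_0$.

An allowed flight has no intermediate contact with the table. While the ball's speed exceeds $1$, its distance from the table increases on the way up and decreases on the way down. At the remaining times its height is at least $-1+\alpha(P_m^2-1)/4$, which exceeds $1$ for large $\alpha$.

Property (F1) holds as before. Direct differentiation gives (F2) with both signs in (2) reversed, and (F3) with the sign reversed. These signs affect neither (4) nor any estimate. Property (F4) holds with $\beta=2\pi$.

The form of $\beta$ was used only in Lemma 2. So the whole argument applies at every base point with small $\varepsilon$ at which the conclusion of that lemma holds. We take $\sigma=\sigma_1$ and note that now $\varrho=\eta_0$ in (11).

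Suppose that $\eta_0$ is irrational, or rational with denominator larger than $C/\delta$. Then finitely many numbers $i-\eta_0j$ approximate every point of a given bounded interval to within $\delta/(4\pi)$. Lemma 2 follows for all large $\alpha_0$, with $M$ depending on $\eta_0$. Since $\delta$ depends only on $K$, only finitely many rationals in $K$ are excluded. This proves the first part of Theorem 2.

Now let $\eta_0\in K$ be arbitrary and $\tilde\alpha$ large. Choose $m_0$ and $m_{-1}$ so that their nominal speeds at $\tilde\alpha$ are nearest to $w^+$ and $w^-$. Keep these integers fixed and regard $g$ as a function of $\alpha$. Then $g(\tilde\alpha)=O(1/\tilde\alpha)$, and within a bounded distance of $\tilde\alpha$,

$$g'(\alpha)=-\frac{1+\eta_0}{\alpha}+O(\alpha^{-2}).$$

So $g$ vanishes at some $\alpha'$ with $|\alpha'-\tilde\alpha|\le C$, and $|g|\le\delta/\alpha$ for $|\alpha-\alpha'|\le\delta/3$. The conclusion of Lemma 2 holds at every point of this interval, which is therefore wild. This proves the second part. ∎

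## VII. Conclusion and outlook

We have shown that the periodic and chaotic attractors seen in [1] are not confined to special parameter ranges. For every $0<\eta<1$ they occur in every interval of sufficiently large box lengths, and for a residual set of these lengths the box has infinitely many stable periodic motions. The vibrating table also has strange attractors for every $0<\eta<1$. Chattering therefore does not exclude true chaos in either system.

The proof has limits. We have not computed $\bar\alpha$, and the attractors we construct have small basins and occupy narrow parameter windows. Our results are thus compatible with chatter being the fate of most initial states for most parameter values. Whether that is so remains open here, as do the effect of friction and the full half-line at the exceptional rational values in Theorem 2.
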